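\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bl}{\bm\lambda}
\newcommand{\bp}{\bm\phi}
\newcommand{\bt}{\bm\theta}
\newcommand{\bv}{\bm\vartheta}
\newcommand{\bY}{\bm Y}
\newcommand{\bX}{\bm X}
\newcommand{\bT}{\bm T}
\newcommand{\F}{\mathcal F}

\title{\bf Multivariate Poisson INGARCH Process With the Full Range of Contemporaneous Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, in every dimension and of every order, an INGARCH process with Poisson conditional margins whose range of contemporaneous correlation is the largest possible. There is one unrestricted real parameter for each pair of series. At every value of the conditional means, these parameters correspond one-to-one to the interior of the set of all correlation matrices compatible with Poisson margins. From dimension three on, the Gaussian copula always misses an open part of this set. A stationary solution exists if and only if a spectral radius is below one, and it is then unique, with geometrically $\beta$-mixing counts. The conditional maximum likelihood estimator of all parameters is consistent and asymptotically normal, however strong the dependence. A one-step estimator of the mean dynamics remains asymptotically normal when the dependence is misspecified, and under the model it is at least as efficient as quasi-likelihood and weighted least squares. The inference rests on a new regularity theorem: for the maximum entropy coupling of Poisson laws, all derivatives of the log-likelihood have moments of all orders, bounded uniformly as the means grow.
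\end{abstract}
{\it\textbf{Keywords}:} Cross-correlation; Entropic optimal transport; Maximum likelihood; Multivariate count time series; Stability theory.

\section{Introduction}

Counts recorded simultaneously in several places usually remain dependent after their common past is accounted for. The INGARCH model \cite{FLO,FRT} describes one count series by a conditional Poisson law whose mean follows a linear recursion. The recursion extends at once to vectors, but the conditional law does not. Its choice is the main obstacle to likelihood methods for multivariate counts; see the review \cite{Fok}.

The bivariate models in \cite{Liu,LLT} allow only non-negative contemporaneous correlation, and the model in \cite{CZ} allows only weak correlation. Piancastelli, Barreto-Souza and Ombao \cite{PBO} pointed to two defects of these models: the range of correlation is narrow, and the admissible values of the dependence parameter vary with the random means. Their bivariate conditional Poisson (BCP) process has an unrestricted parameter and a broad range, although only one of its margins is Poisson. They left higher dimensions and higher orders open.

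In higher dimensions, the usual tool is a copula, imposed on the counts \cite{HR,DT23} or on latent waiting times \cite{FSTD}. Debaly and Truquet found the optimal stationarity condition for these models \cite{DT19,DT23} and proved consistency of a two-step estimator of a Gaussian copula \cite{DT23}. Inference on the dynamics usually relies on a quasi-likelihood that ignores the dependence \cite{FSTD}, or on weighted least squares \cite{Arm}.

The natural goal of this line of work is a parametric model that works in any dimension, keeps all margins Poisson, has dependence parameters free of the means, reaches all the correlation matrices that the margins permit, and supports full likelihood inference. To our knowledge, no such model has been available. We give one, the maximum entropy Poisson (MEP) INGARCH process, and prove that:
\begin{enumerate}
\item its range is the whole interior of the feasible set of correlation matrices (Theorem \ref{range});
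\item the spectral radius condition is necessary and sufficient for stationarity, whatever the dependence parameters (Theorem \ref{stab});
\item the full conditional maximum likelihood estimator is asymptotically normal under that condition and the usual identifiability and interior-point assumptions (Theorem \ref{mle});
\item the dependence can be used to gain efficiency without losing the robustness of quasi-likelihood (Theorem \ref{robust}).
\end{enumerate}

The baseline distribution is known. It is a minimum information dependence model in the sense of Sei and Yano \cite{SY}, who proved its existence, uniqueness and convexity properties and gave the bivariate Poisson case as an example. See also \cite{Gee}, and \cite{SS} for a version that models serial dependence. The distribution is defined by infinitely many nonlinear equations, the multi-marginal Schr\"odinger system, and Sei and Yano avoid solving them by conditioning on the empirical margins. In an INGARCH model the margins change at every step and carry the parameters of interest. We therefore need to know how the solution depends on them. Smooth dependence is known for bounded interactions \cite{CL,CCL}, with constants that grow exponentially with the bound. Here the interaction, the counts and the conditional means are all unbounded. Theorem \ref{smooth} supplies the missing estimates and is the main technical result of the paper.

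Section \ref{sec2} treats the distribution and the process, and compares them with earlier models. Section \ref{sec3} treats estimation and testing. Section \ref{sec4} discusses computation and limitations.

\section{Maximum entropy Poisson INGARCH process}\label{sec2}

Let $d\ge2$, $D=d(d-1)/2$ and $\mathbb N=\{0,1,\ldots\}$, and let $\pi_\lambda$ be the Poisson probability function with mean $\lambda$. For $\bl\in(0,\infty)^d$ put
\[
\sigma_i=\sqrt{\lambda_i},\qquad z_i(k)=(k-\lambda_i)/\sigma_i,\qquad \bT(\bm y)=\big(z_i(y_i)z_j(y_j)\big)_{i<j}\in\mathbb R^D .
\]
Let $\Pi(\bl)$ be the set of all laws on $\mathbb N^d$ with margins $\pi_{\lambda_1},\ldots,\pi_{\lambda_d}$. We identify a correlation matrix with its entries above the diagonal. The set of \emph{feasible} correlation matrices is then
\[
\mathcal R(\bl)=\{E_P\bT:\ P\in\Pi(\bl)\}.
\]
It is convex and compact, because $\Pi(\bl)$ is convex and weakly compact and $\bT$ is uniformly integrable over it.

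For $\bp=(\phi_{ij})_{i<j}\in\mathbb R^D$, we define $\mathrm{MEP}(\bl,\bp)$ as the law that attains
\begin{equation}\label{var}
\Lambda(\bl,\bp)=\max_{P\in\Pi(\bl)}\big\{\bp^\top E_P\bT+H(P)\big\},
\end{equation}
where $H$ is Shannon entropy. We shall see that the maximizer is unique and has a probability function of the form
\begin{equation}\label{pmf}
p_{\bl,\bp}(\bm y)=\exp\Big\{\bp^\top\bT(\bm y)+\sum_{i=1}^da_i(y_i)\Big\},\qquad \bm y\in\mathbb N^d.
\end{equation}
We write $\ell=\log p_{\bl,\bp}$ and $\phi_{ji}=\phi_{ij}$. A function of the form $\sum_if_i(y_i)$ is called \emph{additive}.

\begin{remark}
The BCP law of \cite{PBO} also has the shape $a(x)b(y)e^{\phi xy}$. In (\ref{pmf}) the factors are chosen to make every margin Poisson. Moreover, $\phi_{ij}=0$ if and only if $Y_i$ and $Y_j$ are independent given the other coordinates. Both signs are allowed, unlike in the auto-Poisson model \cite{Bes}. With normal margins, (\ref{pmf}) is the normal law whose inverse correlation matrix has off-diagonal entries $-\phi_{ij}$ \cite{Dem}. Holding $\bp$ fixed in time is thus a count analogue of constant conditional correlation \cite{Bol}.
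\end{remark}

\subsection{Regularity and range of the baseline distribution}

Fix $\kappa\ge1$ and consider the unbounded parameter set
\[
\mathcal K=\{(\bl,\bp):\ \min_i\lambda_i\ge1/\kappa,\ |\bp|\le\kappa\}.
\]
We start with a truncated law. For an integer $N>2\max_i\lambda_i$, let $\pi_i^N$ be $\pi_{\lambda_i}$ conditioned on $\{0,\ldots,N\}$, a set of probability at least $1/2$. By the theory of finite exponential families, exactly one probability function $p^N$ on $\{0,\ldots,N\}^d$ has the form (\ref{pmf}) and the margins $\pi_i^N$. By the implicit function theorem, it is $C^\infty$ in $(\bl,\bp)$.

In this subsection, constants $C$ may depend on $d$, $\kappa$ and the auxiliary quantities $q,t,\epsilon,\alpha$. They never depend on $N$ or on $(\bl,\bp)\in\mathcal K$. The following lemma inverts the linearized marginal constraints. We write $\|\cdot\|_q$ for the norm of $L^q(p^N)$.

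\begin{lemma}\label{key}
Let $\bY\sim p^N$, $s=\sum_if_i(Y_i)$ and $r_i(Y_i)=E(s\mid Y_i)$. For every $q\ge1$,
\[
\max_i\|f_i-Ef_i\|_q\le C\max_i\|r_i\|_{16q}.
\]
\end{lemma}

\begin{proof}
We may assume that $Es=0$ and $\max_i\|r_i\|_{16q}\le1$. The plan is to bound $f_i-r_i$ on a central box and then enlarge the box by one standard deviation at a time. Each enlargement costs a factor, but the product of these factors grows more slowly than any positive power of the reciprocal tail probability. We drop the index $i$ when one coordinate is fixed.

\emph{Step 1: the margins.} Write $l\succeq k$ if $k$ lies between $c=\lfloor\lambda\rfloor$ and $l$, endpoints included. For $l\succeq k$ and every $t>0$,
\begin{equation}\label{decay}
\frac{\pi^N(l)}{\pi^N(k)}\le\prod_{0\le j<|l-k|}\Big(1+\frac j\lambda\Big)^{-1}\le Ce^{-t|l-k|/\sigma}.
\end{equation}
The first inequality follows from $\pi_\lambda(k+1)/\pi_\lambda(k)=\lambda/(k+1)$. For the second, the ratio $e^{t/\sigma}/(1+j/\lambda)$ is at most $e^{t/\sigma}$, and it exceeds one for at most $1+\sigma te^{t/\sigma}$ values of $j$.

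Put $\tau_i(k)=\min\{P(Y_i\le k),P(Y_i\ge k)\}$. The Poisson moment generating function and the bound $P(\tau_i(Y_i)\le u)\le2u$ give, for every $t>0$,
\begin{equation}\label{tails}
Ee^{t|z_i(Y_i)|}\le C,\qquad E\,\tau_i(Y_i)^{-1/2}\le C.
\end{equation}

\emph{Step 2: the conditional laws.} Let $W=\sum_{j\ne i}\phi_{ij}z_j(Y_j)$. Given $Y_i=k$, the vector $\bY_{-i}$ of the other coordinates has the law
\[
\nu_k=e^{z(k)W-\psi(z(k))}\mu,\qquad \psi(x)=\log\int e^{xW}d\mu ,
\]
where $\mu$ does not depend on $k$. The function $\psi=\psi_i$ is smooth and convex on $\mathbb R$. We claim that for all $t>0$ and $\epsilon\in(0,1)$,
\begin{equation}\label{slope}
|\psi'(x)|\le\epsilon\log\{1/\tau(k)\}+C\qquad\text{whenever }|x-z(k)|\le t.
\end{equation}
The family $\nu_k$ has monotone likelihood ratio in $W$. Hence, with $u=2(t+1)/\epsilon$,
\[
E(e^{u|W|}\mid Y_i=k)\le E(e^{uW}\mid Y_i\ge k)+E(e^{-uW}\mid Y_i\le k)\le C/\tau(k)
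\]
by (\ref{tails}) and H\"older's inequality. For $|v|\le t+1$, Jensen's inequality gives
\[
|\psi(z(k)+v)-\psi(z(k))|=|\log E(e^{vW}\mid Y_i=k)|\le\tfrac\epsilon2\log\{C/\tau(k)\}.
\]
Since $\psi(x)-\psi(x-1)\le\psi'(x)\le\psi(x+1)-\psi(x)$, the claim follows.

\emph{Step 3: $s$ is the projection of a variable with bounded moments.} Let $F(k)=\sum_{l\le k}\pi^N(l)r(l)$, so that $F(-1)=F(N)=0$. On $\{Y_i=k\}$ define
\[
G_i=r(k)+g(k)\cdot\sigma\Big(1-\frac{\nu_{k-1}(\bY_{-i})}{\nu_k(\bY_{-i})}\Big),\qquad g(k)=\frac{F(k-1)}{\sigma\pi^N(k)},
\]
the second term being zero for $k=0$. Then $G_i\,p^N=F(k)\nu_k-F(k-1)\nu_{k-1}$. Summing over the other coordinates, or over $k$, gives $E(G_i\mid Y_i)=r_i$ and $E(G_i\mid\bY_{-i})=0$.

As $Er=0$, we have $|g(k)|\le\sum_{l\succeq k}|r(l)|\pi^N(l)/\{\sigma\pi^N(k)\}$. By (\ref{decay}), the weights multiplying $|r(l)|$ have sum at most $C$. The inequalities of Jensen and Cauchy--Schwarz therefore yield
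\[
E|g|^{8q}\le C\sum_l\pi^N(l)|r(l)|^{8q}\,\frac{|l-c|+1}\sigma\le C.
\]
Next, $\log(\nu_{k-1}/\nu_k)=(\psi'(x)-W)/\sigma$ for some $x$ with $|x-z(k)|\le\sqrt\kappa$. Thus $\sigma|1-\nu_{k-1}/\nu_k|\le Ve^{\sqrt\kappa V}$ with $V=|W|+|\psi'(x)|$. All exponential moments of $V$ are bounded, by (\ref{tails}) and (\ref{slope}).

It follows that $G=\sum_iG_i$ satisfies $\|G\|_{4q}\le C$ and $E(G\mid Y_i)=r_i$ for every $i$. So $s$ is the orthogonal projection of $G$ on the additive functions, and $\|s\|_2\le C$.

\emph{Step 4: the central box.} Let $u_i=f_i-r_i$. For any $k$ and $k^*$,
\[
u_i(k)=-\int\sum_{j\ne i}f_j\,d\nu_k=f_i(k^*)-\int s(k^*,\cdot)\,d\nu_k .
\]
With $x^*=z(k^*)$ and $v=z(k)-x^*$, we have $\log\sum\nu_k^2/\nu_{k^*}=\psi(x^*+2v)-2\psi(x^*+v)+\psi(x^*)$. By Cauchy--Schwarz and convexity,
\begin{equation}\label{osc}
|u_i(k)-f_i(k^*)|\le E(s^2\mid Y_i=k^*)^{1/2}\exp\big\{|v|\,|\psi_i'(x^*+2v)-\psi_i'(x^*)|\big\}.
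\end{equation}

Let $J_i^0=\{0\le k\le N:|z_i(k)|\le2\sqrt d\}$. By Chebyshev's inequality, $P(Y_i\notin J_i^0)\le1/(2d)$. Hence $J_i^0$ contains a median of $Y_i$, where $\tau_i\ge1/2$, and also a point $k^*$ with $E(s^2\mid Y_i=k^*)\le C$. By (\ref{slope}) at the median and (\ref{osc}), the oscillation of $u_i$ on $J_i^0$ is at most $C$.

The box $\prod_iJ_i^0$ has probability at least $1/2$ and $\|\sum_iu_i\|_2\le C$, so $|\sum_iu_i|\le C$ at some point of the box. We may add to the $f_i$ constants with sum zero, since this changes none of $s$, $r_i$ and $f_i-Ef_i$. We choose them so that $|u_i|\le C$ on $J_i^0$ for every $i$.

\emph{Step 5: enlarging the box.} Suppose that the intervals $J_i^n$ have been defined, and let $M_n=\max_i\max_{J_i^n}|u_i|$. Their complements consist of $2d$ left and right tails, some possibly empty. Let $\eta_n$ be the largest marginal probability of these tails, and stop if $\eta_n=0$.

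Otherwise, choose a tail of probability $\eta_n$, say in coordinate $i$. Let $I$ consist of its $\lceil\sigma_i\rceil$ points nearest to $J_i^n$, or of the whole tail if it is shorter. Put $J_i^{n+1}=J_i^n\cup I$ and leave the other intervals unchanged. The sequence $\eta_n$ is non-increasing and at most $1/2$. Applying (\ref{decay}) to the outward translates of $I$ shows that $P(Y_i\in I)\ge\eta_n/C$.

Let $\mathcal E=\{\bY\notin\prod_jJ_j^n\}$, so that $P(\mathcal E)\le2d\eta_n$. The additive function $U=\sum_ju_j(Y_j)\mathbf 1\{Y_j\notin J_j^n\}$ vanishes off $\mathcal E$, and $|s-U|\le dM_n+\sum_j|r_j|$. By Step 3, $E(sU)=E(GU)$, that is, $\|U\|_2^2=E[\{G-(s-U)\}U]$. Together with H\"older's inequality, this gives
\[
\|s\mathbf 1_{\mathcal E}\|_2\le\|G\mathbf 1_{\mathcal E}\|_2+2\|(s-U)\mathbf 1_{\mathcal E}\|_2\le C\eta_n^{1/2}\big(M_n+\eta_n^{-1/(4q)}\big).
\]
Since $\{Y_i\in I\}\subset\mathcal E$, some $k^*\in I$ satisfies $E(s^2\mid Y_i=k^*)^{1/2}\le C(M_n+\eta_n^{-1/(4q)})$.

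Let $k_n$ be the endpoint of $J_i^n$ adjacent to $I$, and put
\[
h=1+\sqrt\kappa\ge\lceil\sigma_i\rceil/\sigma_i,\qquad x_n=z_i(k_n),\qquad\Delta_n=\psi_i'(x_n+3h)-\psi_i'(x_n-3h).
\]
Using (\ref{osc}) for $k\in I$ and for $k=k_n$, we obtain $M_{n+1}\le Ce^{h\Delta_n}(M_n+\eta_n^{-1/(4q)})$. By induction,
\begin{equation}\label{growth}
M_{n+1}\le C_1^{\,n+1}\exp\Big\{h\sum_{l\le n}\Delta_l\Big\}\,\eta_n^{-1/(4q)},\qquad C_1=C_1(d,\kappa,q).
\end{equation}

\emph{Step 6: the total cost.} We show that for every $\epsilon>0$,
\begin{equation}\label{cost}
n+\sum_{l\le n}\Delta_l\le\epsilon\log(1/\eta_n)+C.
\end{equation}
During steps $0,\ldots,n$, one of the $2d$ sides is enlarged at least $(n+1)/(2d)$ times. At its $j$th enlargement, all points of its tail have $|z_i|\ge j-1$. By (\ref{tails}), $\eta_n\le Ce^{-tn}$ for every $t>0$, which bounds the first term.

The points $x_l$ that belong to one side are at least one unit apart. Hence no real number lies in more than $6h+1$ of the corresponding intervals $[x_l-3h,x_l+3h]$. As $\psi_i'$ is non-decreasing, the $\Delta_l$ of that side have sum at most $2(6h+1)\max_l|\psi_i'(x_l\pm3h)|$. Since $\tau_i(k_l)\ge\min(\eta_l,1/2)\ge\eta_n$, inequality (\ref{slope}) bounds the second term.

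With $\epsilon$ small, (\ref{growth}) and (\ref{cost}) give $M_{n+1}\le C\eta_n^{-1/(2q)}$. Every point $k\notin J_i^0$ is added at some step $n$, and then $\tau_i(k)\le\eta_n$. Therefore $|u_i|\le C\tau_i^{-1/(2q)}$ everywhere, and $\|u_i\|_q\le C$ by (\ref{tails}). As $f_i=u_i+r_i$, the lemma follows.
\end{proof}

Below, $\partial^\alpha$ denotes a partial derivative in $(\bl,\bp)$ with multi-index $\alpha$.

\begin{theorem}\label{smooth}
The maximizer in (\ref{var}) is unique and has the form (\ref{pmf}), and $\ell(\bm y)$ is $C^\infty$ on $(0,\infty)^d\times\mathbb R^D$. For all $\alpha\ne0$, $q\ge1$ and $\epsilon>0$, uniformly on $\mathcal K$,
\begin{equation}\label{bounds}
E_{\bl,\bp}|\partial^\alpha\ell(\bY)|^q\le C,\qquad|\partial^\alpha\ell(\bm y)|\le C\sum_{i=1}^d\pi_{\lambda_i}(y_i)^{-\epsilon}.
\end{equation}
The second bound also holds for $\alpha=0$. As $N\to\infty$, $\log p^N(\bm y)$ converges to $\ell(\bm y)$ locally uniformly, together with all derivatives.
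\end{theorem}

\begin{proof}
We first prove (\ref{bounds}) for $\ell^N=\log p^N$, by induction on $|\alpha|\ge1$. We have $\partial^\alpha p^N/p^N=\partial^\alpha\ell^N+Q_\alpha$, where $Q_\alpha$ is a polynomial in the $\partial^\beta\ell^N$ with $0<|\beta|<|\alpha|$. The function $s=\partial^\alpha(\ell^N-\bp^\top\bT)$ is additive. Differentiating the marginal constraints gives
\[
E(s\mid Y_i)=\frac{\partial^\alpha\pi_i^N}{\pi_i^N}(Y_i)-E\big(Q_\alpha+\partial^\alpha(\bp^\top\bT)\mid Y_i\big).
\]
All derivatives of $z_i$ and of $\log\pi_i^N$ in $\lambda_i$ are bounded by $C(1+|z_i|)$. Here we use that $\sum_{k\le N}\pi_\lambda(k)\ge1/2$ has bounded derivatives, because $\partial_\lambda\pi_\lambda(k)=\pi_\lambda(k-1)-\pi_\lambda(k)$. By (\ref{tails}) and the induction hypothesis, every moment of $E(s\mid Y_i)$ is bounded.

Lemma \ref{key} now shows that $|\partial^\alpha\ell^N|\le\sum_ig_i(y_i)$, where $g_i=|f_i-Ef_i|+C(1+z_i^2)$ satisfies $\|g_i\|_q\le C$ for every $q$. Since $g_i(k)\le\|g_i\|_q\,\pi_{\lambda_i}(k)^{-1/q}$, both bounds follow. For $\alpha=0$, integrate along the segment from $\bp=\bm0$, where $\ell^N=\sum_i\log\pi_i^N$.

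By the Arzel\`a--Ascoli theorem, every subsequence of $\ell^N$ has a further subsequence that converges for each $\bm y$, locally uniformly with all derivatives. Call the limit $\log p$. It has the form (\ref{pmf}), since pointwise limits of additive functions are additive. Its margins are Poisson by dominated convergence, as $p^N(\bm y)\le2\prod_i\pi_{\lambda_i}(y_i)^{1/d}$. It satisfies (\ref{bounds}), the first bound by Fatou's lemma. Setting all coordinates but one to zero in the second bound shows that $a_i$ has all moments under $\pi_{\lambda_i}$. Hence, for $P\in\Pi(\bl)$,
\[
\bp^\top E_P\bT+H(P)=-\mathrm{KL}(P\,\|\,p)-\sum_iE\,a_i(Y_i).
\]
The last sum does not depend on $P$. So $p$ is the unique maximizer in (\ref{var}), and the whole sequence converges.
\end{proof}

As $p_{\bl,\bp}(\bm y)\le\min_i\pi_{\lambda_i}(y_i)$, the bounds (\ref{bounds}) justify differentiation under sums over $\bm y$. They also show that the components of the additive functions $\partial^\alpha(\ell-\bp^\top\bT)$ have all moments. In particular,
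\begin{equation}\label{scores}
E(\partial_{\lambda_j}\ell\mid Y_i)=\mathbf 1\{i=j\}(Y_i/\lambda_i-1),\qquad E(\partial_{\bp}\ell\mid Y_i)=\bm0,
\end{equation}
and, uniformly on $\mathcal K$,
\begin{equation}\label{TV}
\sum_{\bm y}|p_{\bl,\bp}(\bm y)-p_{\bl',\bp}(\bm y)|\le C|\bl-\bl'|.
\end{equation}
The range can now be found by the convexity argument familiar from exponential families; compare \cite{SY}.

\begin{theorem}\label{range}
For every $\bl$, the map $\bp\mapsto\bm R(\bl,\bp)=E_{\bl,\bp}\bT$ is a $C^\infty$ diffeomorphism of $\mathbb R^D$ onto the interior of $\mathcal R(\bl)$. The closure of its image is $\mathcal R(\bl)$.
\end{theorem}

\begin{proof}
The vector $\bT-\partial_{\bp}\ell$ is additive, so by (\ref{scores}) the Jacobian is
\[
E\{\bT(\partial_{\bp}\ell)^\top\}=E\{\partial_{\bp}\ell\,(\partial_{\bp}\ell)^\top\}.
\]
It is positive definite, since $p_{\bl,\bp}>0$ and $\bm v^\top\bT$ is not additive for $\bm v\ne\bm0$. The map is therefore injective and a diffeomorphism onto an open subset of $\mathcal R(\bl)$.

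By (\ref{var}), $\Lambda$ is convex in $\bp$ and has the continuous subgradient $\bm R$, so $\partial_{\bp}\Lambda=\bm R$. Suppose that $\mathcal R(\bl)$ contains the closed ball of radius $\epsilon$ about $\bm r$. Since $H\ge0$, we have $\Lambda(\bl,\bp)-\bp^\top\bm r\ge\epsilon|\bp|$. The left side thus has a minimizer, and there $\bm R(\bl,\bp)=\bm r$. Finally, a compact convex set with non-empty interior is the closure of its interior.
\end{proof}

\begin{remark}
Every positive definite correlation matrix is attained once all the means are large enough. Indeed, the correlation matrix of Poisson variables joined by a Gaussian copula tends to the latent one as $\min_i\lambda_i\to\infty$. Apply this to the vertices of a small simplex around the given matrix, and use the convexity of $\mathcal R(\bl)$.
\end{remark}

\subsection{Stability theory}

\begin{definition}[MEP-INGARCH process]
Let $\bm\omega\in(0,\infty)^d$ and $\bp\in\mathbb R^D$, and let $\bm A_j,\bm B_j$, $1\le j\le m$, be non-negative $d\times d$ matrices. A non-negative process $\{(\bY_t,\bl_t)\}$ is a MEP-INGARCH process if $\bY_t\mid\F_{t-1}\sim\mathrm{MEP}(\bl_t,\bp)$ and
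\begin{equation}\label{rec}
\bl_t=\bm\omega+\sum_{j=1}^m(\bm A_j\bl_{t-j}+\bm B_j\bY_{t-j}),
\end{equation}
where $\F_{t-1}=\sigma(\bY_s,\bl_s:s<t)$. It is a \emph{Poisson-margin process} if (\ref{rec}) holds and the conditional law of $\bY_t$ is only required to lie in $\Pi(\bl_t)$.
\end{definition}

Unequal orders are covered by taking some matrices to be zero. Write $\rho(\cdot)$ for the spectral radius and $\rho_0=\rho(\sum_j(\bm A_j+\bm B_j))$. Define a state $\bX_t\in[0,\infty)^{dm}$ with first block $\bl_t$ and $j$th block $\sum_{l=j}^m(\bm A_l\bl_{t+j-1-l}+\bm B_l\bY_{t+j-1-l})$ for $j\ge2$. Then
\[
\bX_{t+1}=\bm w+\mathsf A\bX_t+\mathsf B\bY_t,\qquad E(\bX_{t+1}\mid\F_{t-1})=\bm w+\mathsf M\bX_t .
\]
Here $\bm w$ has blocks $\bm\omega,\bm0,\ldots,\bm0$, and $\mathsf B$ stacks the $\bm B_j$. The companion matrices $\mathsf A$ and $\mathsf M$ have first block columns $(\bm A_j)$ and $(\bm A_j+\bm B_j)$, and identity blocks on the superdiagonal. As usual for non-negative coefficients, $\rho(\mathsf M)<1$ if and only if $\rho_0<1$. In that case we fix $\gamma\in(0,1)$ and a positive vector $\bm v$ with $\bm v^\top\mathsf M\le\gamma\bm v^\top$, and use the norm $\|\bm x\|=\sum_kv_k|x_k|$.

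\begin{lemma}\label{mom}
If a stationary Poisson-margin process exists, then $\rho_0<1$, and $Ee^{u(|\bl_t|+|\bY_t|)}<\infty$ for some $u>0$.
\end{lemma}

\begin{proof}
For fixed $\bm b\ge\bm0$ and $|u|\le1$, H\"older's inequality gives
\begin{equation}\label{mgf}
\log E(e^{u\bm b^\top\bY_t}\mid\F_{t-1})\le\frac1d\sum_i\lambda_{it}(e^{dub_i}-1)\le(u+Cu^2)\bm b^\top\bl_t .
\end{equation}
Hence, for any fixed $\bm c\ge\bm0$,
\begin{equation}\label{drift}
\log E(e^{u\bm c^\top\bX_{t+1}}\mid\F_{t-1})\le u\bm c^\top\bm w+(u+Cu^2)\bm c^\top\mathsf M\bX_t .
\end{equation}

Suppose that $\rho(\mathsf M)\ge1$, and let $\bm c$ be a non-negative left Perron vector of $\mathsf M$. Its blocks are positive multiples of one another, so $\bm c^\top\bm w>0$. By (\ref{drift}), the function $L(u)=Ee^{-u\bm c^\top\bX_0}$ satisfies $L(u)\le e^{-u\bm c^\top\bm w}L(u-Cu^2)$ for small $u>0$. The iterates $u_{n+1}=u_n-Cu_n^2$ have an infinite sum. Thus $L(u)=0$, which is impossible.

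So $\rho_0<1$. Take $\bm c=\bm v$, and $u>0$ so small that $\gamma'=(1+Cu)\gamma<1$. Iterating (\ref{drift}) with Jensen's inequality gives $E(e^{u\|\bX_t\|}\mid\F_{-1})\le Ce^{u(\gamma')^t\|\bX_0\|}$. By stationarity,
\[
E\min(e^{u\|\bX_0\|},n)\le E\min(Ce^{u(\gamma')^t\|\bX_0\|},n).
\]
Let $t\to\infty$ and then $n\to\infty$, and apply (\ref{mgf}).
\end{proof}

The existence of exponential moments under the sole condition $\rho_0<1$ was raised as a question in \cite{DT19}. Lemma \ref{mom} covers the model considered there.

\begin{theorem}\label{stab}
For every $\bp\in\mathbb R^D$, a stationary MEP-INGARCH process exists if and only if $\rho_0<1$. It is then unique in law and ergodic, and $\{\bY_t\}$ is $\beta$-mixing at a geometric rate.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{mom}. Let $\rho_0<1$. By (\ref{TV}), $\bX_t$ is a Feller chain on $\{\bm x\ge\bm w\}$, and $E(\|\bX_{t+1}\|\mid\bX_t)\le\|\bm w\|+\gamma\|\bX_t\|$. The Krylov--Bogoliubov theorem gives an invariant law, and hence a stationary solution.

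The copula varies with $\bl_t$, so the monotone coupling of \cite{DT19,DT23} is unavailable. We use the weak Harris argument of \cite{HMS}. Run two copies of the chain, coupling the counts maximally at each step, and let $\bar P$ be the joint kernel. By (\ref{TV}), there is $L>0$ such that the counts drawn at $(\bm x,\bm x')$ differ with probability at most $L\|\bm x-\bm x'\|$. When they agree, the distance between the states is multiplied by at most $\gamma$. Put
\[
K=\frac{2L}{1-\gamma},\qquad\delta=\min(1,K\|\bm x-\bm x'\|),\qquad V=\|\bm x\|+\|\bm x'\|,\qquad b=\frac{2\|\bm w\|}{1-\gamma}.
\]
Then $\bar P\delta\le\delta$ everywhere, and $\bar P\delta\le\frac{1+\gamma}2\delta$ where $\delta<1$. Also, the two count paths ever differ with probability at most $\delta$.

Choose $n$ with $\gamma^n\le1/4$ and $4bK\gamma^n\le1/2$, so that $\bar P^nV\le V/4+b$. Starting in $\{V\le4b\}$, both copies produce $n$ zero vectors with probability bounded below, since $p_{\bl,\bp}(\bm0)$ is positive and continuous. After that, $\delta\le1/2$. Hence $\bar P^n\delta\le a\delta$ on $\{V\le4b\}$ for some $a<1$.

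Choose $\beta>0$ with $a(1+2\beta b)<1$, and let $S=\{\delta(1+\beta V)\}^{1/2}$. Cauchy--Schwarz, applied separately on $\{V\le4b\}$ and on its complement, gives
\[
(\bar P^nS)^2\le\max\Big\{a(1+2\beta b),\frac{1+2\beta b}{1+4\beta b}\Big\}S^2.
\]
As $\delta\le S$, we conclude that $\bar P^t\delta\le C\varrho^t(1+V)^{1/2}$ for some $\varrho<1$.

Starting the copies from two invariant laws proves uniqueness. Starting them independently from the invariant law bounds the $\beta$-coefficient between $\sigma(\bY_s:s<0)$ and $\sigma(\bY_s:s\ge t)$ by $E\bar P^t\delta=O(\varrho^t)$. Ergodicity follows, because $\bX_t=\sum_{k\ge0}\mathsf A^k(\bm w+\mathsf B\bY_{t-1-k})$.
\end{proof}

\subsection{Existing multivariate INGARCH models and their limitations}

By Theorem \ref{range}, every conditional correlation matrix of any Poisson-margin process is attained or approached by a MEP law with the same means. This applies to the models of \cite{Liu,CZ,FSTD} and to all copula models with Poisson margins.

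The BCP law has one mixed Poisson margin, so we compare it directly. At $\lambda_1=\lambda_2=1$, formula (2) of \cite{PBO} gives the squared correlation $ue^{-u}$, with $u=(e^\phi-1)^2$. The absolute correlation is therefore at most $e^{-1/2}\approx0.61$. At the same means, the MEP law covers the whole open Fr\'echet interval $(-2/e,1)\approx(-0.74,1)$.

For $d=2$ the Gaussian copula also covers the Fr\'echet interval. For $d\ge3$ it is known to miss feasible matrices for some margins \cite{GH}. With Poisson margins it always does.

\begin{proposition}
For every $d\ge3$ and every $\bl$, a non-empty open set of correlation matrices is attained by MEP laws and by no Gaussian copula, singular or not, with the same margins.
\end{proposition}

\begin{proof}
Let $P$ minimize $\mathrm{Var}(Y_1+Y_2+Y_3)$ over $\Pi(\bl)$. It cannot charge two points with $y_1<y_1'$ and $y_2+y_3<y_2'+y_3'$, since exchanging their first coordinates on a small mass would lower the variance. Comparison with one fixed point of the support shows that $P(Y_1>k,Y_2>k)=0$ for large $k$. The same holds for the other two pairs.

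Under a Gaussian copula, one of these three pairs has latent correlation above $-1$, and its joint tail probabilities are all positive. So no Gaussian copula attains the minimal variance, and none has the correlation matrix of $P$. The matrices attained by Gaussian copulas form a compact set, being a continuous image of the set of latent matrices. They therefore miss a neighbourhood of this point of $\mathcal R(\bl)$. Now apply Theorem \ref{range}.
\end{proof}

\section{Statistical inference and asymptotic results}\label{sec3}

Let $\bv$ collect $\bm\omega$ and those entries of the $\bm A_j,\bm B_j$ that are not constrained to be zero, and let $\bt=(\bv,\bp)\in\Theta$. The matrices $\bm A_j$ need not be diagonal. We observe $\bY_1,\ldots,\bY_n$ from a stationary process with true mean parameter $\bv_0$.

\begin{assumption}\label{A1}
The set $\Theta$ is compact. At each of its points, $\bm\omega$ is positive, the matrices are non-negative, and $\rho(\sum_j\bm A_j)<1$.
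\end{assumption}

The recursion (\ref{rec}) then has the solution $\bl_t(\bv)=\bm C_0(\bv)+\sum_{k\ge1}\bm C_k(\bv)\bY_{t-k}$, with geometrically decaying coefficients. We write $\dot{\bl}_t$ for its Jacobian in $\bv$.

\begin{assumption}\label{A2}
The map $\bv\mapsto(\bm C_k(\bv))_{k\ge0}$ takes its true value only at $\bv_0$, and its derivative at $\bv_0$ is injective.
\end{assumption}

This is identifiability of the linear filter. For $m=1$ we have $\bm C_0=(\bm I-\bm A)^{-1}\bm\omega$, $\bm C_1=\bm B$ and $\bm C_2=\bm A\bm B$. So the assumption holds if the true $\bm B$ is non-singular, or if $\bm A$ is constrained to be diagonal and the true $\bm B$ has no zero row.

Put $\ell_t(\bt)=\log p_{\bl_t(\bv),\bp}(\bY_t)$. The conditional maximum likelihood estimator $\widehat{\bt}$ maximizes $\sum_{t=1}^n\ell_t(\bt)$ over $\Theta$, with the recursion started from fixed non-negative values.

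\begin{lemma}\label{env}
Consider any stationary Poisson-margin process, and let Assumption \ref{A1} hold.
\begin{enumerate}
\item[(a)] The errors caused by the initial values in $\ell_t$, or in any of its derivatives, have suprema over $\Theta$ that are almost surely summable in $t$.
\item[(b)] If $\bv_0$ has positive entries, it has a neighbourhood $\mathcal N$ such that, for all $\alpha$ and $\kappa$, the variables
\[
\sup_{\bv\in\mathcal N}|\partial_{\bv}^\alpha\bl_t(\bv)|,\qquad\sup_{\bv\in\mathcal N,\,|\bp|\le\kappa}\big|(\partial^\alpha\ell)(\bY_t;\bl_t(\bv),\bp)\big|
\]
have moments of all orders.
\item[(c)] Suppose that Assumption \ref{A2} holds and $\mathrm{Var}(\bY_t\mid\F_{t-1})$ is almost surely non-singular. Then $\bl_t(\bv)=\bl_t(\bv_0)$ a.s.\ implies $\bv=\bv_0$, and $\dot{\bl}_t(\bv_0)\bm e=\bm0$ a.s.\ implies $\bm e=\bm0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The errors in $\bl_t$ and its derivatives are almost surely $O(\varrho^t)$ for some $\varrho<1$, uniformly on $\Theta$. We have $-\log\pi_\lambda(k)\le\lambda+k\log(\kappa k)$ for $\lambda\ge1/\kappa$. By (\ref{bounds}) and the mean value theorem, the errors in question are $O(\varrho^t\zeta_t)$, where $\zeta_t$ is stationary and $E\log^+\zeta_t<\infty$. They are summable by the Borel--Cantelli lemma.

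(b) Choose $a>1$ with $a^2\rho(\sum_j\bm A_j)<1$ at $\bv_0$, and let $\mathcal N=\{\bv_0/a\le\bv\le a\bv_0\}$. By Lemma \ref{mom} and convexity, $\bar\lambda=\sum_i\lambda_{it}(a^2\bv_0)$ has an exponential moment. Each $\lambda_{it}(\bv)$ is a power series in $\bv$ with non-negative coefficients. Comparing monomials shows that its derivatives on $\mathcal N$ are at most $C\bar\lambda$.

Put $\lambda^0=\lambda_{it}(\bv_0)$ and $x=\lambda^0/\lambda_{it}(\bv_0/a)\ge1$. Cauchy--Schwarz, applied to the same series, gives $x\lambda^0\le\lambda_{it}(a\bv_0)\le\bar\lambda$. Furthermore,
\[
\sup_{\mathcal N}\pi_{\lambda_{it}(\bv)}(k)^{-1}\le e^{\bar\lambda}x^k\pi_{\lambda^0}(k)^{-1}.
\]
For $\epsilon\le1/4$,
\begin{align*}
E(x^{2\epsilon Y_{it}}\mid\F_{t-1})&=\exp\{\lambda^0(x^{2\epsilon}-1)\}\le e^{2\epsilon\bar\lambda},\\
E(\pi_{\lambda^0}(Y_{it})^{-2\epsilon}\mid\F_{t-1})&\le\sum_k\pi_{\lambda^0}(k)^{1/2}\le C(1+\bar\lambda).
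\end{align*}
The last step is Cauchy--Schwarz with weights $1+k^2$. Hence
\[
E\sup_{\mathcal N}\pi_{\lambda_{it}(\bv)}(Y_{it})^{-\epsilon}\le CE\{(1+\bar\lambda)e^{2\epsilon\bar\lambda}\},
\]
which is finite for small $\epsilon$. Since the exponent in (\ref{bounds}) is arbitrarily small, (b) follows.

(c) Suppose that $\bm c_0+\sum_{k\ge1}\bm c_k\bY_{t-k}=\bm0$ almost surely. If $\bm c_k$ were the first non-zero matrix with $k\ge1$, then $\bm c_k\bY_{t-k}$ would be $\F_{t-k-1}$-measurable, contradicting non-singularity. So all coefficients vanish, and Assumption \ref{A2} applies.
\end{proof}

\begin{theorem}\label{mle}
Let the data follow the stationary MEP-INGARCH process with parameter $\bt_0=(\bv_0,\bp_0)\in\Theta$, where $\rho_0<1$ and $\bp_0\in\mathbb R^D$ is arbitrary. Under Assumptions \ref{A1} and \ref{A2}, $\widehat{\bt}\to\bt_0$ almost surely. If $\bt_0$ is interior to $\Theta$, the Fisher information $\bm{\mathcal I}=\mathrm{Var}\{\partial_{\bt}\ell_t(\bt_0)\}$ is finite and positive definite, and
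\[
\sqrt n(\widehat{\bt}-\bt_0)\stackrel d\longrightarrow N(\bm0,\bm{\mathcal I}^{-1}).
\]
If, moreover, $k$ specified entries of $\bp_0$ are zero, the likelihood ratio statistic for this hypothesis converges in law to $\chi^2_k$.
\end{theorem}

\begin{proof}
By Lemma \ref{env}(a) we may ignore the initial values. The function $\ell_t$ is continuous and non-positive. Also $E\ell_t(\bt_0)>-\infty$, since a joint entropy is at most the sum of the marginal ones. We have $E\ell_t(\bt)\le E\ell_t(\bt_0)$, with equality only if the two conditional laws agree almost surely. MEP laws have full support, so Lemma \ref{env}(c) then gives $\bv=\bv_0$, and Theorem \ref{range} gives $\bp=\bp_0$.

By monotone convergence, each $\bt\ne\bt_0$ thus has a neighbourhood on which $E\sup\ell_t<E\ell_t(\bt_0)$. Compactness and the ergodic theorem yield strong consistency.

Let $\bt_0$ be interior. By Lemma \ref{env}(b), the derivatives of $\ell_t$ have square integrable envelopes near $\bt_0$. Differentiating $\sum_{\bm y}p_{\bl,\bp}(\bm y)=1$ shows that the scores are martingale differences and that $-E\partial^2_{\bt}\ell_t(\bt_0)=\bm{\mathcal I}$.

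Suppose that the score vanishes almost surely in a direction $(\bm e,\bm e')$. Conditioning on $(\F_{t-1},Y_{it})$ and using (\ref{scores}) gives $\dot{\bl}_t\bm e=\bm0$, so $\bm e=\bm0$. The positive definiteness shown in the proof of Theorem \ref{range} then gives $\bm e'=\bm0$. Hence $\bm{\mathcal I}$ is positive definite.

The central limit theorem for stationary ergodic martingale differences applies to the score, and the uniform ergodic theorem applies to the Hessian. Taylor expansions of the score and of the log-likelihood give the two limit laws.
\end{proof}

A full likelihood can be inconsistent for $\bv$ when the dependence is misspecified. The form (\ref{pmf}) offers a remedy, in the spirit of the odds ratio models of Fitzmaurice and Laird \cite{FL} for binary data. Define
\[
\xi_j(\bm y;\bl,\bp)=\Big(\partial_{\lambda_j}+\frac1{2\lambda_j}\sum_{l\ne j}\phi_{jl}\,\partial_{\phi_{jl}}\Big)\ell(\bm y),\qquad\bm U_t(\bt)=\dot{\bl}_t(\bv)^\top\bm\xi(\bY_t;\bl_t(\bv),\bp).
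\]
Given a preliminary estimator $\widetilde{\bt}=(\widetilde{\bv},\widetilde{\bp})\in\Theta$, put
\[
\check{\bv}=\widetilde{\bv}-\Big\{\sum_{t=1}^n\partial_{\bv}\bm U_t(\widetilde{\bt})\Big\}^{-1}\sum_{t=1}^n\bm U_t(\widetilde{\bt}).
\]

\begin{theorem}\label{robust}
Let the data follow any stationary ergodic Poisson-margin process with almost surely non-singular conditional covariance matrix. Let Assumptions \ref{A1} and \ref{A2} hold, and let $\bv_0$ have positive entries. Suppose that $\widetilde{\bv}-\bv_0=O_P(n^{-1/2})$ and that $\widetilde{\bp}$ converges in probability to a constant $\bp^*$. Then
\[
\sqrt n(\check{\bv}-\bv_0)\stackrel d\longrightarrow N(\bm0,\bm{\mathcal J}^{-1}\bm{\mathcal V}\bm{\mathcal J}^{-1}),
\]
where $\bm{\mathcal J}=-E\partial_{\bv}\bm U_t$ and $\bm{\mathcal V}=E\bm U_t\bm U_t^\top$ are evaluated at $(\bv_0,\bp^*)$.

If the data are MEP-INGARCH with parameter $\bp^*$, this covariance equals $\bm{\mathcal J}^{-1}$. It is then no larger than the sandwich covariance of any estimating equation $\sum_t\bm W_t\{\bY_t-\bl_t(\bv)\}=\bm0$ with stationary predictable weights, whenever that covariance exists.
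\end{theorem}

\begin{proof}
Up to an additive function, $\ell$ equals $\sum_{i<l}\phi_{il}y_iy_l/\sqrt{\lambda_i\lambda_l}$. The operator defining $\xi_j$ annihilates this sum. So $\bm\xi$ and all its parameter derivatives are additive. Their expectations are therefore the same under every law in $\Pi(\bl)$, and we may compute them under $p_{\bl,\bp}$.

By (\ref{scores}), $E\bm\xi=\bm0$ and $\bm\xi$ is orthogonal to $\partial_{\bp}\ell$. Differentiating $\sum_{\bm y}\bm\xi\,p_{\bl,\bp}=\bm0$ in $\bl$ then gives
\[
-E\partial_{\bl}\bm\xi=E_{\bl,\bp}\,\bm\xi\bm\xi^\top=:\bm J(\bl,\bp).
\]
This matrix is positive definite, because (\ref{scores}) also gives $E_{\bl,\bp}\{(\bY-\bl)\bm\xi^\top\}=\bm I$. By Lemma \ref{env}, $\bm{\mathcal J}=E\{\dot{\bl}_t^\top\bm J(\bl_t,\bp^*)\dot{\bl}_t\}$ is finite and positive definite.

The proof of Lemma \ref{env}(a) applies to $\bm U_t$, so we again ignore initial values. For every $\bp$, the $\bm U_t(\bv_0,\bp)$ are martingale differences under the true law, and so are all their derivatives in $\bp$. By Lemma \ref{env}(b), each derivative of
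\[
\bm S_n(\bp)=n^{-1/2}\sum_{t=1}^n\bm U_t(\bv_0,\bp)
\]
has a second moment that is bounded uniformly in $n$ and in $\bp$ in a ball about $\bp^*$. Sobolev's inequality gives $\sup|\partial_{\bp}\bm S_n|=O_P(1)$ on that ball. Hence $\bm S_n(\widetilde{\bp})=\bm S_n(\bp^*)+o_P(1)$. A Taylor expansion in $\bv$ and the uniform ergodic theorem now give
\[
\sqrt n(\check{\bv}-\bv_0)=\bm{\mathcal J}^{-1}\bm S_n(\bp^*)+o_P(1),
\]
and the martingale central limit theorem applies.

Under the MEP model, $\bm{\mathcal V}=\bm{\mathcal J}$. Let $\bm g_t=\bm W_t(\bY_t-\bl_t)$ and $\bm\Gamma=E\bm W_t\dot{\bl}_t$. Then $E\bm g_t\bm U_t^\top=\bm\Gamma$, so the matrix Cauchy--Schwarz inequality gives $\bm\Gamma^{-1}E(\bm g_t\bm g_t^\top)\bm\Gamma^{-\top}\ge\bm{\mathcal J}^{-1}$ in the positive semidefinite order.
\end{proof}

\begin{remark}
The comparison class contains the Poisson quasi-likelihood of \cite{FSTD} and weighted least squares with any weights. For $\widetilde{\bv}$ one can take the quasi-likelihood estimator, and for $\widetilde{\bp}$ the maximizer of $\sum_t\ell_t(\widetilde{\bv},\cdot)$ over a closed ball. By Lemma \ref{env}, this criterion divided by $n$ converges uniformly in probability to the strictly concave function $E\{\bp^\top\bT(\bY_t)-\Lambda(\bl_t,\bp)\}$. So $\bp^*$ exists under any dependence. It equals $\bp_0$ if the model is correct and the ball contains $\bp_0$.
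\end{remark}

\section{Concluding remarks}\label{sec4}

The MEP-INGARCH process removes, in every dimension, both defects identified in \cite{PBO}. Its dependence parameters are unrestricted, and no model with Poisson margins has a larger range of correlation, apart from boundary points. This generality costs nothing in the stationarity condition or in the likelihood asymptotics.

It does have a computational cost. Unlike the BCP law, the MEP law has no closed form. Theorem \ref{smooth} justifies computing it, and its derivatives, from the finite table $p^N$, which iterative proportional fitting provides. On a complete interaction graph the work grows exponentially with $d$. On a sparse graph, each sweep is exponential only in the treewidth. We report no simulations or data analysis, and finite-sample performance remains to be studied.

The proof of Lemma \ref{key} uses tails that are lighter than exponential, so it does not cover negative binomial margins. That case is open, as are log-linear dynamics in which the means can approach zero.

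\end{document}
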